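\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage{thmtools, thm-restate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\STA}[1]{\texttt{STA}_{#1}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\El}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Identity-Truthful Online Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an online combinatorial auction, buyers with independent random valuations arrive one at a time, and each must receive a bundle on arrival. For XOS valuations, static anonymous item prices obtain half of the offline optimum, and no online algorithm guarantees more. Against the optimal online algorithm that knows the arrival order, algorithms that do not know the order were known to beat $\frac12$ for a single item and for Bernoulli bipartite matching. For \emph{identity-truthful} algorithms, which learn who a buyer is only after serving her, this was known only for a single item.

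We show that an identity-truthful algorithm obtains a $\frac12+\Omega(1)$ fraction of the online optimum in every XOS combinatorial auction. This is new even for algorithms that see identities, and even for submodular valuations. It does not extend to subadditive valuations, for which no algorithm beats $\frac12$ without knowing the order.

We also determine whether item prices can break the barrier for XOS buyers. Dynamic item prices that may depend on the identity of the current buyer obtain $\frac12+\Omega(1)$. The best guarantee of anonymous dynamic item prices is exactly $\frac12$, even if they are randomized and depend on the entire history. Hence anonymous item pricing is strictly weaker, in the worst case, than both personalized item pricing and general identity-truthful algorithms.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller holds a set of items and faces a sequence of buyers whose valuations are drawn independently from known distributions. Each buyer must be given a bundle when she arrives, and the goal is to maximize expected welfare. With one item, this is the prophet inequality problem, whose tight ratio against the offline optimum is $\frac12$ \citep{KS77,SC84}. Feldman, Gravin and Lucier~\citep{FGL15} proved that the same ratio holds for any number of items when valuations are XOS, a class that contains all unit-demand and submodular valuations. Their mechanism posts one fixed price per item. It uses neither the arrival order nor the identities of the buyers.

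The offline benchmark therefore assigns no worst-case value to such information. To measure this value, Ezra, Feldman, Gravin and Tang~\citep{EFGT23} compared \emph{order-unaware} algorithms with the optimum online, the best algorithm that knows the order. For one item, the resulting order-competitive ratio is at least $0.732$ \citep{CST24}, but it falls back to $\frac12$ if identities are never revealed \citep{EFT24}. Ezra and Kantor~\citep{EK26} introduced the intermediate class of \emph{identity-truthful} algorithms, which learn each identity only after the corresponding decision. They proved that, for one item, such algorithms still beat $\frac12$. They also asked whether pricing is as powerful as general identity-truthful algorithms, and whether hiding the current identity changes the optimal ratio.

Much less is known with many items. Sun, Tang and Wang~\citep{STW25} beat $\frac12$ for bipartite matching with Bernoulli arrivals, using identities. Their argument reduces to instances in which every rare, valuable buyer has essentially one item that she can use. For XOS valuations, the same authors showed that the natural linear relaxation of the optimum online has integrality gap $\frac12$, even when the order is known \citep{STW26}.

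In this paper, we decide for XOS auctions whether the $\frac12$ barrier can be broken by order-unaware algorithms, by identity-truthful algorithms, and by personalized and anonymous item prices. The next example shows the two sources of gain that our algorithm combines.

\begin{example}[timing and imbalance]
There are two items, $A$ and $B$. For each item, one \emph{sure} buyer wants only that item and values it at $1$. There are also two \emph{rare} buyers, each with value $1/\xi$ with probability $\xi$, and $0$ otherwise. As $\xi\to0$, the offline optimum tends to $4$ in both variants below.

Suppose first that one rare buyer wants only $A$ and the other only $B$. The optimum online tends to $2$ if the sure buyers come first, and to $4$ if they come last. An identity-truthful algorithm matches both values by selling an item for $1$ only after its rare buyer has left.

Suppose instead that each rare buyer is satisfied by either item. Reserving $B$ for the rare buyers and selling $A$ for $1$ then yields about $3$ under every order. So if the rare value can be spread unevenly over the items, we beat $\frac12$ without any information about the order.
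\end{example}

\subsection{Our Contributions \& Techniques}

Our main result is that the identities of past buyers are enough to break the barrier in every XOS auction.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that the identity-truthfulness gap of XOS combinatorial auctions is at least $\frac12+\delta$. In particular, so is their order-competitive ratio.
\end{restatable}

Our algorithms replace each valuation by one of its additive clauses, which we view as a list of offers for the items. Following \citep{STW25,EK26}, we first remove the instances in which fixed per-item thresholds beat $\frac12$. In the remaining \emph{threshold-hard} instances, item $j$ contributes about $p_j$ to the offline optimum through ordinary offers and about $p_j$ through rare high offers, called its \emph{free reward}. To gain, we must sell items to ordinary offers after collecting part of their free reward. An XOS buyer may be able to place her free reward on many different sets of items, so there is no fixed time at which the free reward of an item has passed. We deal with this in three steps.

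First, we prove a \emph{balance lemma}. In a threshold-hard instance, every way of choosing clauses that retains nearly all the free reward, without flooding any item with high offers, places about $p_j$ of it on item $j$. We apply this lemma to the optimum online \emph{conditioned on its own history}. It follows that a near-perfect online algorithm sells an item only after exposing it to about $p_j$ of free reward. This argument takes the place of the linear relaxation.

Second, we choose clauses greedily, with a small bonus for placing free reward on items that have received little so far. The balance lemma shows that the bonus costs almost nothing. A comparison with the optimum online shows that, for a constant fraction of the items, we collect a constant fraction of the free reward before the optimum sells them. A second bonus then finds ordinary buyers for these items.

Third, we handle items whose free reward comes mostly from one \emph{major} buyer, who may also be their only ordinary buyer. For each valuation, either the major buyer is more likely to have it than all later buyers combined, or she is not. In the first case we can afford to assume that the valuation is hers. In the second case the later buyers can replace her.

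The constant $\delta$ is very small, and we do not optimize it. The theorem concerns information, and we make no claim about running time.

The theorem cannot be extended to the next class in the usual hierarchy of valuations.

\begin{restatable}{theorem}{subtheorem}\label{thm:subadditive}
The order-competitive ratio of subadditive combinatorial auctions is at most $\frac12$, even for randomized algorithms.
\end{restatable}

Our last result concerns posted prices. The single-item algorithm of \citep{EK26} is an anonymous dynamic pricing. We show that this is impossible for XOS buyers if prices are attached to items, and that the identity of the current buyer is exactly what is missing.

\begin{restatable}{theorem}{pricingtheorem}\label{thm:pricing}
For XOS combinatorial auctions with an unknown arrival order:
\begin{enumerate}[label=(\roman*)]
\item Personalized item pricing guarantees a $\frac12+\delta$ fraction of the optimum online.
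\item The best guarantee of anonymous item pricing against the optimum online is exactly $\frac12$.
\end{enumerate}
\end{restatable}

Thus, for item pricing in XOS auctions, both questions of \citep{EK26} are answered by a strict separation. Pricing does not achieve the identity-truthfulness gap, and hiding the current identity lowers the guarantee of pricing. These are separations between worst-case guarantees, whereas the separation in \citep{EK26} is on a particular instance. We do not settle the two questions in their original single-item form.

\subsection{Related Work}

\paragraph{Information Gaps.}
For one item, the deterministic order-competitive ratio is $1/\varphi$ \citep{EFGT23}, and the randomized ratio lies between $0.732$ and $0.829$ \citep{CST24}. The bounds of \citep{EK26} on the identity-truthfulness gap are $0.500001$ and $0.81$. The upper bound of $\frac12$ for identity-blind algorithms \citep{EFT24} shows that Theorem~\ref{thm:main} needs past identities. Ezra and Garbuz~\citep{EG23} proved upper bounds on the order-competitive ratio under several families of feasibility constraints.

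\paragraph{Online Benchmarks.}
Papadimitriou, Pollner, Saberi and Wajc~\citep{PPSW21} initiated the study of efficient approximations to the optimum online under a known order. In that model, \citep{STW26} gives a $\frac12+\Omega(1)$ approximation for submodular buyers. The order-unaware matching algorithm of \citep{STW25} is also efficient, a feature that ours lacks. For subadditive buyers, the ratio against the offline optimum is constant \citep{CC23} and strictly below $\frac12$ \citep{CZ26}. The latter bound holds for a known order, so it does not imply Theorem~\ref{thm:subadditive}.

\paragraph{Pricing.}
D\"utting, Feldman, Kesselheim and Lucier~\citep{DFKL20} developed a general framework for price-based prophet inequalities and asked how much is lost by restricting to prices. Banihashem et al.~\citep{BHKKO24} showed that personalized dynamic \emph{bundle} prices lose nothing. Theorem~\ref{thm:pricing}(i) needs only item prices.

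\paragraph{Similar Techniques.}
Several parts of our outline come from \citep{STW25}: offers filtered by per-item thresholds, the split into ordinary and free value, two stages for each item, and a final lottery with a baseline algorithm. Claim~\ref{cl:threshold} adapts the single-threshold bound of \citep{EK26}, and our distinction between major and non-major buyers follows that paper. Favoring items that have received little is the idea behind the Balance algorithm \citep{KP00}. Running a separate dynamic program for each item appears in \citep{AHL12}.

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:gap} proves Theorem~\ref{thm:main}. There we analyze threshold algorithms, prove the balance lemma, apply it to the optimum online, and design the algorithm for threshold-hard instances. Sections~\ref{sec:hardness} and~\ref{sec:pricing} prove Theorems~\ref{thm:subadditive} and~\ref{thm:pricing}. Appendix~\ref{apx:claims} contains two elementary claims.

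\section{Model}\label{sec:model}

\subsection{Preliminaries}
There is a finite set $M$ of items and there are $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, drawn independently from a known distribution $F_i$. A valuation $v$ is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$. It is \emph{XOS} if $v(S)=\max_a\sum_{j\in S}a_j$, where $a$ ranges over finitely many vectors in $\mathbb{R}_{\ge0}^M$ called \emph{clauses}. We fix one such representation for each XOS valuation. Distributions have finite support,\footnote{Theorem~\ref{thm:main} extends to all distributions with $\E[v_i(M)]<\infty$, with $\delta/2$ in place of $\delta$. Replace $v$ by the maximum of the additive valuations below it whose entries are multiples of $\lambda$ in $[0,1/\lambda]$. This lowers every value by at most $\lambda|M|+v(M)\ind{v(M)>1/\lambda}$, whose expectation vanishes as $\lambda\to0$.} and $F_i(v)$ denotes the probability of $v$.

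Buyers arrive in an order $\pi$ that is fixed in advance. Each arriving buyer reveals her valuation and irrevocably receives a set of unsold items. Let $\OPT(F,\pi)$ be the largest expected welfare of an online algorithm that knows $\pi$. An \emph{order-unaware} algorithm learns each buyer's identity when she arrives. An \emph{identity-truthful} algorithm learns it only after choosing her bundle. Both may be randomized, and $\ALG(F,\pi)$ denotes the expected welfare.

\begin{definition}
The \textbf{guarantee} of an algorithm on a class of valuations is
$$\Gamma(\ALG)=\inf_{M,F}\ \min_\pi\frac{\ALG(F,\pi)}{\OPT(F,\pi)},$$
over all nonzero instances in the class. The \textbf{identity-truthfulness gap} and the \textbf{order-competitive ratio} are the suprema of $\Gamma$ over identity-truthful and order-unaware algorithms, respectively.
\end{definition}

An \emph{item pricing} posts a non-negative price for each unsold item at every step. The buyer takes a bundle that maximizes value minus price, breaking ties by an arbitrary fixed rule. Prices may be random, and may depend on the identities and valuations of all earlier buyers. The pricing is \emph{personalized} if they may also depend on the identity of the current buyer, and \emph{anonymous} otherwise. Neither kind knows the future order.

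\subsection{Notations}
An \emph{offer} for an XOS valuation $v$ is a vector $a\in\mathbb{R}_{\ge0}^M$ that is coordinatewise at most some clause of $v$. Every offer satisfies $\sum_{j\in S}a_j\le v(S)$ for all $S$. For every $S$, some offer vanishes outside $S$ and has sum $v(S)$, and we say that it \emph{supports} $S$.

A \emph{rule} maps each valuation to a random offer for it. A \emph{profile} $x=(x_1,\ldots,x_n)$ assigns a rule to each buyer. Writing $a_i\sim x_i(v_i)$ with $v_i\sim F_i$, we define
$$\Lambda^x_j(w)=\sum_{i=1}^n\Pr[a_{ij}>w]\qquad(w\ge0).$$
The profile is \emph{feasible} if $\Lambda^x_j\le1$ for all $j$, and its \emph{value} is $\sum_j\int_0^\infty\Lambda^x_j(w)\,dw$.

An \emph{offer algorithm} applies a rule to the current valuation at each step. This rule depends only on the identities of earlier buyers. The algorithm then gives the buyer some unsold items. Its \emph{offer value} is the expected sum of the offers at which items are given away, which is at most its expected welfare.

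We scale values so that the expected offline optimum is $2$. The \emph{prophet profile} $x^0$ is defined as follows. Given $v_i$, sample the other valuations, compute an optimal allocation by a fixed method, and return an offer supporting the bundle of $i$. This profile is feasible and has value $2$.

Section~\ref{sec:gap} uses one small parameter $\gamma\in(0,\frac12)$, together with
$$\epsilon=\gamma^8\qquad\text{and}\qquad N=\gamma^{-2}.$$
All constants hidden by $O(\cdot)$ are absolute. They depend neither on $\gamma$ nor on the instance.

\section{Identity-Truthfulness Gap Lower Bound for XOS Buyers}\label{sec:gap}

\subsection{Bounding the Performance of Threshold Algorithms}

For a profile $x$, let $\tau_j(x)\ge0$ be the solution of
\begin{equation}\label{eq:tau}
\tau=\int_\tau^\infty\left(e^{\Lambda^x_j(w)}-1\right)dw .
\end{equation}
It exists and is unique, since the right side is finite, continuous, non-negative and non-increasing. Let $\T(x)=\sum_j\tau_j(x)$.

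\begin{claim}\label{cl:threshold}
For every profile $x$, there is an identity-truthful offer algorithm $\STA{x}$ whose offer value is at least $\T(x)$ under every order.
\end{claim}
\begin{proof}
On seeing $v$, pick an index $i$ with probability $F_i(v)/\sum_kF_k(v)$ and apply $x_i$ to $v$. Give each item $j$ to the first offer above $\tau_j(x)$. This uses no identities.

Fix $j$ and write $\tau=\tau_j(x)$. Let $G_t$ be the CDF of the offer for $j$ at step $t$. Summing over buyers cancels the denominators above, so $\sum_t(1-G_t(w))=\Lambda^x_j(w)$. Let $W$ be the accepted offer, or $0$ if there is none, and let $u=\prod_tG_t(\tau)$. If $u=0$ then $W\ge\tau$. Otherwise, for $w\ge\tau$,
$$\Pr[W>w]=\sum_t(1-G_t(w))\prod_{t'<t}G_{t'}(\tau)\ge u\sum_t\frac{1-G_t(w)}{\prod_{t'\ge t}G_{t'}(w)}=u\left(\frac{1}{\prod_tG_t(w)}-1\right)\ge u\left(e^{\Lambda^x_j(w)}-1\right).$$
By~\eqref{eq:tau}, $\E[W]\ge(1-u)\tau+u\tau=\tau$.
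\end{proof}

The next claim shows that $\tau_j$ is at least half of the value of item $j$, and describes the case of near equality. Define the \emph{slack} $g_j(x)=2\tau_j(x)-\int_0^\infty\Lambda^x_j$.

\begin{claim}\label{cl:slack}
Let $x$ be feasible, and write $\Lambda,\tau,g$ for $\Lambda^x_j,\tau_j(x),g_j(x)$. For every $h\ge0$,
$$0\le\int_0^\tau(1-\Lambda)\le g\qquad\text{and}\qquad\int_h^\infty\Lambda\ge\tau-g-\sqrt{2hg}.$$
\end{claim}
\begin{proof}
Equation~\eqref{eq:tau} gives $\tau\ge\int_\tau^\infty(\Lambda+\Lambda^2/2)$. Adding $\tau=\int_0^\tau\Lambda+\int_0^\tau(1-\Lambda)$ gives
$$g\ge\int_0^\tau(1-\Lambda)+\frac12\int_\tau^\infty\Lambda^2 .$$
This proves the first statement. By Cauchy--Schwarz, it also gives $\int_0^h\Lambda\le\tau+\sqrt{2hg}$. Subtracting this from $\int_0^\infty\Lambda=2\tau-g$ proves the second.
\end{proof}

\subsection{Threshold-Hard Instances}

\begin{definition}
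An instance is \textbf{threshold-hard} if $\T(x)\le1+\epsilon$ for every profile $x$, feasible or not.
\end{definition}

Until the proof of Theorem~\ref{thm:main}, we assume that the instance is threshold-hard. Let $p_j=\tau_j(x^0)$, and let $p(S)=\sum_{j\in S}p_j$ be the \emph{weight} of $S$. By Claim~\ref{cl:slack}, $1\le p(M)\le1+\epsilon$.

An offer $a$ is \emph{high} for $j$ if $a_j>11p_j$, and \emph{adequate} for $j$ if $a_j\ge(1-\gamma)p_j$. Its \emph{free reward} on $j$ is
$$\phi_j(a)=(a_j-p_j)\,\ind{a_j>11p_j}.$$
For a profile $x$, let $s_{ij}(x)=\E[\phi_j(a_i)]$, $s_j(x)=\sum_is_{ij}(x)$ and $s(x)=\sum_js_j(x)$. Then
\begin{equation}\label{eq:s}
s_j(x)=10p_j\,\Lambda^x_j(11p_j)+\int_{11p_j}^\infty\Lambda^x_j\ \le\ \int_{p_j}^\infty\Lambda^x_j .
\end{equation}
We write $f_{ij}=s_{ij}(x^0)$ and $f_j=s_j(x^0)$. Equations~\eqref{eq:tau} and~\eqref{eq:s} imply
\begin{equation}\label{eq:basic}
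f_j\le p_j,\qquad\Lambda^{x^0}_j(11p_j)\le\tfrac1{10},\qquad\tau_j(x)\ge\min\{p_j,s_j(x)\}.
\end{equation}
(If $p_j=0$, then $\Lambda^{x^0}_j$ is identically zero.)

\begin{claim}\label{cl:free}
If $x$ is feasible and has value at least $2-\epsilon$, then $\sum_jg_j(x)\le3\epsilon$ and $s(x)\ge1-O(\gamma^4)$.
\end{claim}
\begin{proof}
We have $\sum_jg_j(x)\le2\T(x)-(2-\epsilon)\le3\epsilon$. Slacks are non-negative, so $\T(x)\ge1-\epsilon/2$. Apply Claim~\ref{cl:slack} with $h=11p_j$, sum over $j$, and use Cauchy--Schwarz. This gives $s(x)\ge\T(x)-3\epsilon-\sqrt{66\,p(M)\,\epsilon}$.
\end{proof}

We now prove the balance lemma. Call a profile \emph{$k$-sparse} if $\Lambda^x_j(11p_j)\le k$ for all $j$, that is, if every item receives at most $k$ high offers in expectation.

\begin{lemma}[balance]\label{lem:balance}
Let $x$ be a profile.
\begin{enumerate}[label=(\roman*)]
\item If $x$ is $3N$-sparse, then $\sum_j|s_j(x)-p_j|\le5(1-s(x))+O(\gamma^2)$. In particular, $s(x)\le1+O(\gamma^2)$.
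\item If $x$ is $2N$-sparse, then $\sum_j\max_i|s_{ij}(x)-f_{ij}|\le5(1-s(x))+O(\gamma^2)$.
\end{enumerate}
\end{lemma}

Informally, an item with too much free reward can be reserved for high offers, while an item with too little can fall back on the prophet's ordinary offers. An imbalance would therefore give a good threshold algorithm.

\begin{proof}
(i) Let $\eta=1/(30N)$. In the profile $y$, each buyer uses $x_i$ with probability $\eta$ and $x^0_i$ otherwise. By~\eqref{eq:basic}, $y$ is $\frac15$-sparse. Fix $j$, and write $p=p_j$ and $\tau=\tau_j(y)$. By~\eqref{eq:tau}, $\tau\ge\int_\tau^\infty\Lambda^y_j=\sum_i\E[(a_{ij}-\tau)^+]$, where the offers are drawn from $y$.

If $\tau\ge p$, keeping only the high offers gives
$$\tau\ge s_j(y)-\tfrac15(\tau-p).$$
If $\tau<p$, then~\eqref{eq:s} and Claim~\ref{cl:slack} give
$$\tau\ge s_j(y)+(1-\eta)\int_\tau^p\Lambda^{x^0}_j\ge s_j(y)+\tfrac45(p-\tau)-g_j(x^0).$$
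Moreover, $s_j(y)\ge p+\eta(s_j(x)-p)-(p-f_j)$. With $e_j=p_j-f_j+g_j(x^0)\ge0$, both cases yield
$$\tfrac65(\tau-p)^+-\tfrac95(p-\tau)^+\ge\eta(s_j(x)-p)-e_j .$$
The left side is an increasing function of $\tau-p$. Its inverse, $z\mapsto\frac56z^+-\frac59(-z)^+$, is increasing and $1$-Lipschitz. Therefore
\begin{equation}\label{eq:kink}
\tau_j(y)-p_j\ge\eta\left(\tfrac56(s_j(x)-p_j)^+-\tfrac59(p_j-s_j(x))^+\right)-e_j .
\end{equation}
Let $S^+=\sum_j(s_j(x)-p_j)^+$ and $S^-=\sum_j(p_j-s_j(x))^+$. The left sides of~\eqref{eq:kink} sum to at most $\epsilon$, and $\sum_je_j=O(\gamma^4)$ by Claim~\ref{cl:free}. Since $1/\eta=30\gamma^{-2}$, we get $3S^+-2S^-\le O(\gamma^2)$. Also $S^--S^+=p(M)-s(x)$. Hence
$$S^++S^-=2(3S^+-2S^-)+5(S^--S^+)\le5(1-s(x))+O(\gamma^2).$$

(ii) Let $Y$ be a uniformly random set of buyers. In the profile $x^Y$, the buyers in $Y$ use $x$ and the others use $x^0$. This profile is $3N$-sparse. Changing the membership of $i$ preserves the distribution of $Y$ and changes $s_j(x^Y)$ by $\pm(s_{ij}(x)-f_{ij})$. Thus
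$$\max_i|s_{ij}(x)-f_{ij}|\le2\,\E\left|s_j(x^Y)-p_j\right| .$$
Sum over $j$ and apply (i), using $\E[s(x^Y)]=\frac12(s(x)+s(x^0))$ and $s(x^0)\ge1-O(\gamma^4)$.
\end{proof}

\subsection{The Structure of the Optimum Online}

Call an order \emph{rich} if $\OPT\ge2-\epsilon$. On every other order, $\STA{x^0}$ already beats $\frac12$. Until the proof of Theorem~\ref{thm:main}, we fix a rich order and, for the analysis, number the buyers by their arrival steps.

Take a deterministic optimal online algorithm. Let $b_t=b_t(v_1,\ldots,v_t)$ be an offer supporting the bundle it gives at step $t$. Let $T_j$ be the step at which it sells $j$, with $T_j=\infty$ if it never does, and let $Z_j=\sum_tb_{tj}$. For a realization $\omega=(v_1,\ldots,v_n)$, define the profile $x^\omega$ by
$$x^\omega_t(v)=b_t(v_1,\ldots,v_{t-1},v).$$
Let $x^*$ be the profile in which each buyer samples her own $\omega$ and uses $x^\omega$. Then
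$$\Lambda^{x^*}_j(w)=\E\big[\Lambda^{x^\omega}_j(w)\big]=\Pr[Z_j>w],$$
so $x^*$ is feasible and has value $\OPT$.

\begin{lemma}\label{lem:opt}
Let $J\subseteq M$, and fix a step $\rho_j\in[n]$ for every $j\in J$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\sum_j|s_j(x^*)-p_j|=O(\gamma^2)$.
\item $\sum_jp_j\Pr[Z_j<(1-\gamma)p_j]=O(\gamma)$.
\item $\sum_{j\in J}p_j\Pr[T_j\le\rho_j]\le\sum_{j\in J}\sum_{t\le\rho_j}s_{tj}(x^*)+O(\gamma^2)$.
\item $\sum_{j\in J}f_{\rho_j,j}\Pr[T_j<\rho_j]=O(\gamma^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Claim~\ref{cl:free} and Lemma~\ref{lem:balance}(i). For (ii), Claim~\ref{cl:slack} and~\eqref{eq:basic} give
$$\gamma p_j\Pr[Z_j<(1-\gamma)p_j]\le\E[(p_j-Z_j)^+]\le(p_j-\tau_j(x^*))^++g_j(x^*)\le|s_j(x^*)-p_j|+g_j(x^*).$$
The right sides sum to $O(\gamma^2)$.

For (iii) and (iv), we make $x^\omega$ sparse. For each item, keep the largest offers up to a total probability of $N$, breaking ties at random, and replace the others by zero in that coordinate. The resulting profile $\hat x^\omega$ has $\Lambda^{\hat x^\omega}_j=\min\{\Lambda^{x^\omega}_j,N\}$.

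Fix $j$ and $w$. The random variable $\Lambda=\Lambda^{x^\omega}_j(w)$ is the sum of the conditional probabilities of the disjoint events $\{b_{tj}>w\}$. By Claim~\ref{cl:moment}, $\E[\Lambda^2]\le2\E[\Lambda]$. Since $(\Lambda-N)^+\le\Lambda^2/(4N)$, we have $\E[\min\{\Lambda,N\}]\ge(1-\frac1{2N})\E[\Lambda]$. By~\eqref{eq:s}, $\E[s(\hat x^\omega)]\ge(1-\frac1{2N})s(x^*)\ge1-O(\gamma^2)$. Applying Lemma~\ref{lem:balance} to each $\hat x^\omega$ and averaging gives
\begin{equation}\label{eq:pathwise}
\E\sum_j|s_j(\hat x^\omega)-p_j|=O(\gamma^2)\qquad\text{and}\qquad\E\sum_j\max_t|s_{tj}(\hat x^\omega)-f_{tj}|=O(\gamma^2).
\end{equation}
A sold item cannot be sold again, so $s_{tj}(\hat x^\omega)=0$ for $t>T_j(\omega)$. If $T_j\le\rho_j$, then
$$p_j\le|s_j(\hat x^\omega)-p_j|+\sum_{t\le\rho_j}s_{tj}(x^\omega).$$
If $T_j<\rho_j$, then $f_{\rho_j,j}\le\max_t|s_{tj}(\hat x^\omega)-f_{tj}|$. Taking expectations and using~\eqref{eq:pathwise} proves (iii) and (iv).
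\end{proof}

\subsection{Algorithms for Threshold-Hard Instances}

Buyer $i$ is \emph{major} for item $j$ if $f_{ij}\ge p_j/2$. Split the items with $p_j>0$ into those that have a major buyer and those that do not. Let $J$ be the heavier part, so that $p(J)\ge\frac12$. This choice does not depend on the order. We first describe and analyze what the two cases have in common.

The algorithm maintains three rules, called \emph{modes} $0$, $1$ and $2$. Mode $k$ maps the valuation $v$ at step $t$ to an offer $a^k_t(v)$. Only modes $1$ and $2$ are used to allocate. Item $j$ is \emph{active} at step $t$ if
$$\sum_{u<t}\sum_{k=0}^2\Pr_{v\sim F_u}[a^k_u(v)\text{ is high for }j]<N .$$
Let $A_t$ be the set of active items, and let $H_t(a)=\sum_{j\in A_t}\phi_j(a)$. Mode $k$ chooses an offer for $v$ that maximizes
\begin{equation}\label{eq:greedy}
H_t(a)+\gamma B^k_t(v,a),
\end{equation}
where $B^k_t\ge0$ is the \emph{bonus} of the mode. All bonuses are non-decreasing in $a$, so the maximum is attained at a clause. They are also unchanged when each inactive coordinate $a_j$ is capped at $11p_j$. We apply this cap, so $a^k_t(v)$ is never high for an inactive item.

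Mode $0$ has no bonus. Modes $1$ and $2$ also have sets $\El^k_t(v)\subseteq J$ of \emph{eligible} items, which may be sold to adequate offers. Each $j\in J$ has a \emph{release step} $\rho_j\in[n]$, and the identities of the first $t-1$ buyers determine whether $\rho_j<t$. Release steps and mode $1$ are specified separately in the two cases. Mode $2$ is always given by
$$\El^2_t=\{j\in J:\rho_j<t,\ d_j(t-1)<1\},\qquad B^2_t(a)=\sum_{j\in\El^2_t}p_j\,\ind{a\text{ is adequate for }j},$$
which do not depend on $v$. Here
$$d_j(t)=\sum_{u\le t}\ind{j\in\El^2_u}\Pr_{v\sim F_u}[a^2_u(v)\text{ is adequate for }j].$$
We write $d_j=d_j(n)$, which is at most $2$, and $D=\sum_{j\in J}p_jd_j$.

\begin{algorithm}[ht]
\caption{Dynamic Offer Algorithm}\label{alg:dynamic}
\begin{algorithmic}[1]
\For{$t=1,\ldots,n$}
\State Compute $A_t$, the eligible sets and the three rules from the identities of earlier buyers.
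\State Observe $v_t$, draw $k\in\{1,2\}$ uniformly, and set $a\gets a^k_t(v_t)$.
\State Give the buyer every unsold item for which $a$ is high.
\State Give the buyer every unsold item of $\El^k_t(v_t)$ for which $a$ is adequate.
\State Learn the identity of the buyer.
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:dynamic} is an identity-truthful offer algorithm. Its counters record probabilities rather than realizations. For our fixed order, the rules, active sets and release steps are therefore deterministic. Let $y^k=(a^k_1,\ldots,a^k_n)$ be the profile of mode $k$, and let $y$ be the even mixture of $y^1$ and $y^2$. Let $\beta^k=\sum_t\E[B^k_t(v_t,a^k_t(v_t))]$ be the total bonus of mode $k$, so $\beta^2=D=O(1)$. Finally, let $I=M\setminus A_{n+1}$.

The next lemma compares each mode with any offer that the optimum made at the same step or earlier.

\begin{lemma}\label{lem:greedy}
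Each $y^k$ is $2N$-sparse, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sum_{j\in I}s_j(x^*)=O(\gamma^2)$.
\item $1-\gamma\beta^k-O(\gamma^2)\le s(y^k)\le1+O(\gamma^2)$.
\item There are random variables $\Delta_u\ge0$ with $\sum_u\E[\Delta_u]=O(\gamma)$ such that, for all $k$ and all $t\ge u$,
$$B^k_t(v_u,b_u)\le B^k_t(v_u,a^k_t(v_u))+\Delta_u .$$
\end{enumerate}
\end{lemma}
\begin{proof}
Each mode makes at most $N+1\le2N$ high offers per item in expectation. Lemma~\ref{lem:balance}(i) gives the upper bound in (ii). By~\eqref{eq:s}, every $j\in I$ has $\sum_ks_j(y^k)\ge10Np_j$. Hence $p(I)=O(1/N)=O(\gamma^2)$, and (i) follows from Lemma~\ref{lem:opt}(i).

The active sets shrink over time, and mode $0$ maximizes $H_u$. Therefore
$$\Delta_u:=\frac1\gamma\left(H_u(a^0_u(v_u))-H_{n+1}(b_u)\right)\ge0,\qquad\gamma\sum_u\E[\Delta_u]=s(y^0)-\sum_{j\notin I}s_j(x^*).$$
The last sum is at least $1-O(\gamma^2)$, by (i) and Lemma~\ref{lem:opt}(i). This shows both that $\sum_u\E[\Delta_u]=O(\gamma)$ and that $s(y^0)\ge1-O(\gamma^2)$. Comparing $a^k_t$ with $a^0_t$ in~\eqref{eq:greedy} gives $s(y^k)+\gamma\beta^k\ge s(y^0)$, which completes (ii).

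For (iii), let $a=a^k_t(v_u)$. Both $a$ and $b_u$ are offers for $v_u$, so
$$\gamma\left(B^k_t(v_u,b_u)-B^k_t(v_u,a)\right)\le H_t(a)-H_t(b_u)\le H_u(a)-H_{n+1}(b_u)\le\gamma\Delta_u .\qedhere$$
\end{proof}

In particular, mode $2$ competes with the sales that the optimum makes after the release steps.

\begin{claim}\label{cl:late}
Let $X_{\mathrm{late}}=\sum_{j\in J}p_j\Pr[T_j>\rho_j,\ Z_j\ge(1-\gamma)p_j]$. Then $X_{\mathrm{late}}\le2D+O(\gamma)$.
\end{claim}
\begin{proof}
The items with $d_j\ge1$ have weight at most $D$. Every other $j\in J$ lies in $\El^2_t$ for all $t>\rho_j$. These items contribute at most $\sum_t\E[B^2_t(b_t)]$, which is at most $D+O(\gamma)$ by Lemma~\ref{lem:greedy}(iii).
\end{proof}

We next bound the offer value. Let $q_{tj}$ be the probability that step $t$ would sell $j$ if it were unsold. For $j\in J$, let
$$c_j=\sum_{t\le\rho_j}s_{tj}(y),\qquad G_j=c_j\Big(1-\sum_{t<\rho_j}q_{tj}\Big)^+\Big(1-e^{-\sum_{t\ge\rho_j}q_{tj}}\Big).$$
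Thus $G_j$ is the free reward offered up to the release step, times a lower bound on the probability of a sale at or after that step. Call $j\in J$ \emph{regular} if $s_j(y)\le2p_j$ and $\max_t|s_{tj}(y)-f_{tj}|\le p_j/4$. By~\eqref{eq:s}, a regular item receives at most $\frac15$ high offers in expectation.

\begin{lemma}\label{lem:value}
If $\beta^1=O(1)$, then the irregular items of $J$ have weight $O(\gamma)$, and the offer value of Algorithm~\ref{alg:dynamic} is at least $1+\sum_{j\in J}G_j-O(\gamma)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:greedy}, $y$ is $2N$-sparse and $s(y)\ge1-O(\gamma)$. Both sums in Lemma~\ref{lem:balance} are therefore $O(\gamma)$ for $y$. This bounds the weight of the irregular items.

Fix $j\in M$. The events defining $q_{tj}$ are independent across steps, so $j$ is unsold before step $t$ with probability $r_t=\prod_{u<t}(1-q_{uj})$. An accepted offer $a$ satisfies $a_j\ge(1-\gamma)p_j+\phi_j(a)$, and high offers for unsold items are always accepted. Hence item $j$ contributes at least
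\begin{align*}
\sum_tr_t\big((1-\gamma)p_jq_{tj}+s_{tj}(y)\big)
&=(1-r_{n+1})(1-\gamma)p_j+r_{n+1}s_j(y)+\sum_t(r_t-r_{n+1})s_{tj}(y)\\
&\ge(1-\gamma)p_j-|s_j(y)-p_j|+\sum_t(r_t-r_{n+1})s_{tj}(y).
\end{align*}
The last sum is non-negative. For $j\in J$, it is at least $(r_{\rho_j}-r_{n+1})c_j\ge G_j$. Summing over $j$ proves the lemma.
\end{proof}

It remains to show that $\sum_jG_j$ is at least a constant. In both cases we use the inequality $1-e^{-z}\ge z/2$ for $z\in[0,\frac32]$.

\paragraph{No Major Buyers.}
Suppose that the items of $J$ have no major buyers. Call $j\in J$ \emph{young} at step $t$ if $\sum_{u<t}s_{uj}(y^1)<p_j/4$. Let $\rho_j$ be the last step in $[n]$ at which $j$ is young. Mode $1$ steers free reward towards young items:
$$\El^1_t(v)=\emptyset,\qquad B^1_t(v,a)=\sum_{j\in J\cap A_t}\ind{t\le\rho_j}\,\phi_j(a).$$

\begin{lemma}\label{lem:nomajor}
In this case, the offer value of Algorithm~\ref{alg:dynamic} on a rich order is at least $1+\frac1{640}-O(\gamma)$.
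\end{lemma}
\begin{proof}
We have $\beta^1\le s(y^1)=O(1)$, and hence $s(y^1)\ge1-O(\gamma)$. By Lemma~\ref{lem:balance}(ii) and the absence of major buyers,
$$\beta^1=\sum_{j\in J}\sum_{t\le\rho_j}s_{tj}(y^1)\le\sum_{j\in J}\left(\frac{p_j}4+\max_ts_{tj}(y^1)\right)\le\frac34p(J)+O(\gamma).$$
Now apply Lemma~\ref{lem:opt}(iii), followed by parts (i) and (iii) of Lemma~\ref{lem:greedy}:
$$\sum_{j\in J}p_j\Pr[T_j\le\rho_j]\le\sum_t\E[B^1_t(v_t,b_t)]+O(\gamma^2)\le\beta^1+O(\gamma)\le\frac34p(J)+O(\gamma).$$
With Lemma~\ref{lem:opt}(ii), this gives $X_{\mathrm{late}}\ge p(J)/4-O(\gamma)\ge\frac18-O(\gamma)$. By Claim~\ref{cl:late}, $D\ge\frac1{16}-O(\gamma)$.

Let $j$ be regular with $d_j>0$. Then $\rho_j<n$, so $j$ is not young at step $\rho_j+1$, and $c_j\ge p_j/8$. Before $\rho_j$ only high offers are accepted, so $\sum_{t<\rho_j}q_{tj}\le\frac15$. Also $\sum_{t\ge\rho_j}q_{tj}\ge d_j/2$. Thus $G_j\ge\frac{p_j}8\cdot\frac45\cdot\frac{d_j}4=p_jd_j/40$. Irregular items contribute $O(\gamma)$ to $D$, so Lemma~\ref{lem:value} completes the proof.
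\end{proof}

\paragraph{Major Buyers.}
Suppose that every item of $J$ has a major buyer. Fix one for each item in advance and call her its \emph{sponsor}. Let $\rho_j$ be the step at which the sponsor of $j$ arrives.

At step $t$, the algorithm knows the set $R_t$ of buyers whose identities have not yet been revealed. This set includes the current buyer. Say that $i\in R_t$ \emph{dominates} $v$ at step $t$ if
$$F_i(v)>\sum_{i'\in R_t\setminus\{i\}}F_{i'}(v).$$
At most one buyer does. Mode $1$ acts as though the current buyer is the dominating one:
$$\El^1_t(v)=\{j\in J:\text{the sponsor of }j\text{ dominates }v\text{ at step }t\},\qquad B^1_t(v,a)=\sum_{j\in\El^1_t(v)}p_j\,\ind{a\text{ is adequate for }j}.$$

\begin{lemma}\label{lem:major}
In this case, the offer value of Algorithm~\ref{alg:dynamic} on a rich order is at least $1+\frac1{640}-O(\gamma)$.
\end{lemma}
\begin{proof}
We first bound the mistakes of mode $1$. Fix $j\in J$ and $v$. If the sponsor of $j$ first dominates $v$ at step $t_0$, then $\sum_{t_0\le t<\rho_j}F_t(v)\le F_{\rho_j}(v)$. Summing over $v$ gives
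\begin{equation}\label{eq:mistakes}
\sum_{t<\rho_j}\Pr[j\in\El^1_t(v_t)]\le1 .
\end{equation}
After step $\rho_j$, item $j$ is never eligible in mode $1$. Hence $\beta^1\le2p(J)=O(1)$.

Let $d'_j$ be the probability that, at step $t=\rho_j$, item $j$ lies in $\El^1_t(v_t)$ and $a^1_t(v_t)$ is adequate for $j$. Let $D'=\sum_{j\in J}p_jd'_j$.

Since $f_{\rho_j,j}\ge p_j/2$, parts (ii) and (iv) of Lemma~\ref{lem:opt} give
$$\sum_{j\in J}p_j\Pr[T_j\ge\rho_j,\ Z_j\ge(1-\gamma)p_j]\ge\frac12-O(\gamma).$$
Write the left side as $X_{\mathrm{late}}+X_{\mathrm{dom}}+X_{\mathrm{rest}}$. The last two terms count the events with $T_j=\rho_j$, according to whether or not the sponsor dominates her own valuation when she arrives.

\medskip\noindent\emph{Case 1: the sponsor dominates.}
If buyer $t$ dominates $v_t$ at step $t$, then $\El^1_t(v_t)=\{j\in J:\rho_j=t\}$. Multiply Lemma~\ref{lem:greedy}(iii), with $k=1$ and $u=t$, by the indicator of this event. Taking expectations and summing over $t$ gives $X_{\mathrm{dom}}\le D'+O(\gamma)$.

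\medskip\noindent\emph{Case 2: the sponsor does not dominate.}
The items with $d_j\ge1$ contribute at most $D$ to $X_{\mathrm{rest}}$. The others contribute $\sum_v\sum_{u\in U(v)}F_u(v)h_u(v)$, where
$$U(v)=\Big\{u:0<F_u(v)\le\sum_{t>u}F_t(v)\Big\},\qquad h_u(v)=\E\Bigg[\sum_{j\in J:\ \rho_j=u,\ d_j<1}p_j\,\ind{b_u\text{ is adequate for }j}\ \Bigg|\ v_u=v\Bigg].$$
The items in the last sum belong to $\El^2_t$ for every $t>u$. By Lemma~\ref{lem:greedy}(iii), for every such $t$,
\begin{equation}\label{eq:delay}
h_u(v)\le B^2_t(a^2_t(v))+\E[\Delta_u\mid v_u=v].
\end{equation}
By Claim~\ref{cl:delay}, there are weights $w_{ut}(v)\ge0$, for $u\in U(v)$ and $t>u$, with $\sum_tw_{ut}(v)=F_u(v)$ and $\sum_uw_{ut}(v)\le2F_t(v)$. Multiplying~\eqref{eq:delay} by $w_{ut}(v)$ and summing gives
$$\sum_v\sum_{u\in U(v)}F_u(v)h_u(v)\le2\sum_t\sum_vF_t(v)B^2_t(a^2_t(v))+\sum_u\E[\Delta_u]=2D+O(\gamma).$$
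Thus $X_{\mathrm{rest}}\le3D+O(\gamma)$.

\medskip
With Claim~\ref{cl:late}, the two cases give $5D+D'\ge\frac12-O(\gamma)$, and so $D+D'\ge\frac1{10}-O(\gamma)$.

Let $j$ be regular. Then $c_j\ge f_{\rho_j,j}-p_j/4\ge p_j/4$. Mode $1$ is used with probability $\frac12$, so~\eqref{eq:mistakes} gives $\sum_{t<\rho_j}q_{tj}\le\frac15+\frac12$. Also $\sum_{t\ge\rho_j}q_{tj}\ge(d_j+d'_j)/2$, and $d_j+d'_j\le3$. Therefore
$$G_j\ge\frac{p_j}4\cdot\frac3{10}\cdot\frac{d_j+d'_j}4\ge\frac{p_j(d_j+d'_j)}{64}.$$
Irregular items contribute $O(\gamma)$ to $D+D'$, so Lemma~\ref{lem:value} completes the proof.
\end{proof}

We now combine the algorithms.

\maintheorem*
\begin{proof}
Fix an absolute constant $\gamma$ so small that the bounds of Lemmas~\ref{lem:nomajor} and~\ref{lem:major} are at least $1.001$. Let $\delta=\epsilon/8000$. Recall that $\OPT\le2$ under every order.

If the instance is not threshold-hard, run $\STA{x}$ for a profile with $\T(x)>1+\epsilon$. By Claim~\ref{cl:threshold}, the ratio is at least $(1+\epsilon)/2$.

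Otherwise, run Algorithm~\ref{alg:dynamic} with probability $\epsilon/4$, and run $\STA{x^0}$ with the remaining probability. The latter has offer value at least $1$ under every order. On a rich order, the lottery has offer value at least $1+\epsilon/4000$, so the ratio is at least $\frac12+\delta$. On any other order, the ratio is at least
$$\frac{1-\epsilon/4}{2-\epsilon}\ge\frac12+\frac\epsilon8 .$$
The choice between these cases depends only on the distributions, so the algorithm is identity-truthful.
\end{proof}

\section{Hardness for Subadditive Buyers}\label{sec:hardness}

In the following instance, buyers reach their full value only if the seller commits to the correct arrival order.

\subtheorem*
\begin{proof}
Buyer $i$ draws an independent uniform label $\ell_i\in[n^3]$. A \emph{ticket} of $i$ consists of an order $\sigma$ of the buyers, together with a claimed label for $i$ and for every buyer preceding $i$ in $\sigma$. Tickets of two different buyers \emph{conflict} if their orders differ, or if they claim different labels for some buyer. Create one item for each ticket and one for each conflicting pair. The bundle of a ticket consists of its own item and the items of all conflicting pairs that contain it.

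Buyer $i$ has value $2$ for any set containing the bundle of one of her tickets that claims her true label $\ell_i$ for her. She has value $1$ for every other nonempty set. This valuation is monotone and subadditive, and it reveals $\ell_i$. An algorithm that knows $\pi$ can give each buyer the ticket with order $\pi$ and the true labels. These tickets do not conflict, so $\OPT=2n$.

Now run an order-unaware algorithm on a uniformly random order. Call a buyer \emph{satisfied} if she gets value $2$, and associate with her the first ticket, in a fixed list, that witnesses this. The bundles are disjoint, so these tickets do not conflict. In particular, they all have the order $\sigma$ of the first satisfied buyer.

With probability at least $1-n^2/n^3$, no associated ticket correctly claims the label of a buyer who arrives later than its holder. On this event, the satisfied buyers arrive in the order $\sigma$. Indeed, suppose that $i$ and $i'$ are satisfied, $i$ arrives first, and $i'$ precedes $i$ in $\sigma$. Then the ticket of $i$ must claim $\ell_{i'}$ for $i'$, which the event excludes.

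When $\sigma$ is determined, the order of the remaining buyers is still uniformly random. It has a $\sigma$-increasing subsequence of length $k$ with probability at most $\binom nk/k!\le(e^2n/k^2)^k$. The expected number of satisfied buyers is therefore $O(\sqrt n)$. So under some order, the expected welfare is at most $n+O(\sqrt n)$.
\end{proof}

\section{Identities and Item Pricing}\label{sec:pricing}

\pricingtheorem*

\subsection{Personalized Item Prices}

Prices cannot force a buyer to use the clause that Algorithm~\ref{alg:dynamic} selects. It is enough that this clause gives a lower bound on her utility.

\begin{proof}[Proof of Theorem~\ref{thm:pricing}(i)]
Fix a distribution $\mu$ over orders. The proof of Theorem~\ref{thm:main} bounds the offer value of a lottery over offer algorithms. So some offer algorithm has expected offer value at least $(\frac12+\delta)\E_\mu[\OPT]$ under $\mu$.

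Let $h$ be a sequence of identities that is a prefix of an order in the support of $\mu$. Let $a^{h,i}$ be the random offer of this algorithm when buyer $i$ arrives after $h$. Define $V_j(h)=0$ if $h$ contains all buyers, and otherwise
$$V_j(h)=\E\left[\max\{a^{h,i}_j,\ V_j(hi)\}\right],$$
where the next buyer $i$ is drawn from $\mu$ conditioned on $h$. Given $h$, future identities and offers are independent of past valuations and coins. By backward induction, item $j$ contributes at most $V_j(\emptyset)$ to the offer value. Thus $\sum_jV_j(\emptyset)\ge(\frac12+\delta)\E_\mu[\OPT]$.

When $i$ arrives after $h$, post the prices $V_j(hi)$. Outside the support of $\mu$, post arbitrary prices. Let $A$ be the set of unsold items and let $S$ be the purchased bundle. The buyer could take all $j\in A$ with $a^{h,i}_j>V_j(hi)$, so her utility is at least $\sum_{j\in A}(a^{h,i}_j-V_j(hi))^+$. Adding $\sum_{j\in A}V_j(hi)$ gives
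$$v_i(S)+\sum_{j\in A\setminus S}V_j(hi)\ge\sum_{j\in A}\max\{a^{h,i}_j,\ V_j(hi)\}.$$
Given the past, the right side has expectation $\sum_{j\in A}V_j(h)$. Summing over the steps shows that the expected welfare is at least $\sum_jV_j(\emptyset)$.

For every $\mu$, we have found a deterministic personalized pricing with $\E_\mu[\ALG-(\frac12+\delta)\OPT]\ge0$. There are finitely many orders, and deterministic pricings induce finitely many allocation rules. By the minimax theorem, a lottery over such pricings satisfies this inequality for every order.
\end{proof}

\subsection{Anonymous Item Prices}

Static anonymous item prices obtain half of the expected offline optimum for XOS buyers under every order \citep{FGL15}. We prove the matching upper bound. In our instance, each item has an owner who supplies both its ordinary value and its free reward. To collect both, the seller must lower the price before knowing that the owner is next. Other buyers then take the cheap items. The difficulty is to prevent these buyers from also buying the items whose owners have already left.

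Fix $\xi\in(0,\frac12)$. Let $L=\lceil\log_2(1/\xi)\rceil$, $\alpha=\xi/L$ and $K=\lceil1/(\alpha\xi^2)\rceil$. Choose $R$ with $(1-1/K)^R\le\xi$.

\paragraph{Buyers.}
The \emph{owner} of item $j$ wants only $j$. Her value is $1-\xi+X_j$, where $X_j=1/\xi$ with probability $\xi$, and $X_j=0$ otherwise. An item is an \emph{orphan} once its owner has arrived. A \emph{decoy} is specified by a family $\mathcal C$ of sets of $K$ items. With probability $\alpha$ she is \emph{interested} and has the XOS valuation $\max_{C\in\mathcal C}|S\cap C|$. Otherwise her valuation is zero.

\paragraph{Contests.}
A \emph{contest} involves a set $C$ of $K$ non-orphans and $L$ decoys whose family contains $C$. Toss a fair coin until the first tails, but at most $L$ times. After each heads, one of the decoys arrives. After the tails, or after the $L$-th decoy, the owner of a uniformly random item of $C$ arrives. Then the remaining decoys of the contest arrive. The \emph{outcome} of the contest is the item that became an orphan.

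\paragraph{Gadgets.}
A gadget of level $r$ has a finite pool of items, a set of decoys whose families consist of subsets of the pool, and a procedure that runs contests. The procedure outputs a list of $(K-1)^r$ non-orphans. This list is determined by the \emph{transcript}, the sequence of outcomes. A gadget of level $0$ has one item and no decoys, and it outputs its item.

Let $\Omega$ be the finite set of transcripts at level $r$. A gadget of level $r+1$ contains a copy $\mathcal G_w$ of the level-$r$ gadget for every $w\in\Omega^k$ with $0\le k<K$. These copies have disjoint pools. The procedure runs $\mathcal G_\emptyset$ and obtains a transcript $w_1$. It then runs $\mathcal G_{w_1}$ and obtains $w_2$, then runs $\mathcal G_{w_1w_2}$, and so on, for $K$ runs in total.

Every $w\in\Omega^K$ determines $K$ output lists. For $\ell\le(K-1)^r$, let $C_\ell(w)$ be the set of their $\ell$-th entries. For each $\ell$, add $L$ decoys with the family $\{C_\ell(w'):w'\in\Omega^K\}$. After the $K$ runs have produced $w$, the procedure holds a contest on each $C_\ell(w)$ with these decoys. It outputs the $(K-1)^{r+1}$ items that survive these contests. By induction, for $r\ge1$, exactly $K^r$ distinct items take part in contests during a run of level $r$.

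\begin{claim}\label{cl:gadget}
Suppose that a run starts with no orphans in its pool, and that owners arrive only in its contests. Whenever a decoy arrives in a contest, each set of her family contains at most two orphans.
\end{claim}
\begin{proof}
By induction, it suffices to consider the contest on $C_\ell(w)$ at the top level. The top-level contests involve disjoint sets, so $C_\ell(w)$ contains at most one orphan. Let $w'\ne w$, and let $k$ be the first index at which they differ. The first $k-1$ entries of $C_\ell(w')$ belong to $C_\ell(w)$. The entries after the $k$-th lie in copies that were never run, so they are not orphans. Only the $k$-th entry can be a second orphan.
\end{proof}

\paragraph{The Instance and the Order.}
Let $Q$ be the pool size at level $R$, and take $m=\lceil Q/\xi\rceil$ items, each with its owner. For every injection of the pool into $M$, include a separate copy of the decoys of the gadget. We call this an \emph{embedded gadget}. An item is \emph{touched} once it has taken part in a contest. The order is generated as follows, independently of the valuations and of the mechanism.

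While at least $Q$ items are untouched, run an embedded gadget whose pool is untouched. Just before each contest, consider the embedded gadgets that have not been started and whose pools meet the contest set. Let all their remaining decoys arrive. At the end of each run, let the unused decoys of that embedded gadget arrive. When fewer than $Q$ items are untouched, all decoys have arrived, and we let the remaining owners arrive.

This is well defined, because an embedded gadget with an untouched pool still has all its decoys. A decoy who arrives outside a contest has no orphan in any of her sets. Either her whole pool was untouched until that moment, or she belongs to a sub-gadget that was never run. There are at most $m$ contests, and at most $(1-1/K)^Rm+Q\le2\xi m$ owners arrive at the end.

\begin{proof}[Proof of Theorem~\ref{thm:pricing}(ii)]
Giving each item to its owner shows that $\OPT\ge(2-\xi)m$ under every order. Consider any anonymous item pricing under the random order above.

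When an interested decoy buys $S$, fix a set $C$ of her family that maximizes $|S\cap C|$, and call the items of $S\cap C$ \emph{credited}. Let $Y$ be the number of items credited before their owners arrive, and let $Y'$ be the number credited afterwards. Let $I_j$ indicate that $j$ is unsold when its owner arrives. Let $P$ be the number of owners who buy their own items. The welfare is at most
$$Y+\sum_jI_jX_j+Y'+P .$$
Here $X_j$ is independent of $I_j$ and has mean $1$, and $Y+\sum_jI_j\le m$. So the first two terms have expectation at most $m$. By Claim~\ref{cl:gadget}, $\E[Y']\le2\alpha Lm=2\xi m$.

It remains to bound $P$. In expectation, $\xi m$ owners have $X_j>0$, at most $2\xi m$ arrive at the end, and at most $2^{-L}m\le\xi m$ arrive after $L$ heads. Every other owner arrives right after a tails, and buys only at a price of at most $1-\xi$.

Consider one coin toss in a contest on $C$. Let $k$ be the number of unsold items of $C$ that are priced at most $1-\xi$ for the next buyer. Since the pricing is anonymous, we may fix these prices before the toss. The toss leads to a purchase by an owner with $X_j=0$ with probability at most $k/(2K)$. With probability $\alpha/2$, it leads instead to an interested decoy. She can get utility $\xi k$ from these $k$ items, so her value is at least $\xi k$, and at least $\xi k$ items are credited. At most $m$ items are credited overall. Summing over all tosses,
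$$\E\Big[\sum\frac{\alpha\xi k}2\Big]\le m,\qquad\text{and hence}\qquad\E\Big[\sum\frac k{2K}\Big]\le\frac m{\alpha\xi K}\le\xi m .$$
Thus $\E[P]\le5\xi m$, and the expected welfare is at most $(1+7\xi)m$. Under some fixed order, the ratio is at most $(1+7\xi)/(2-\xi)$, which tends to $\frac12$ as $\xi\to0$.
\end{proof}

The construction relies on a decoy being able to buy many cheap items at once, so it does not apply to arbitrary bundle prices. We leave open whether anonymous bundle prices beat $\frac12$ for XOS buyers, whether anonymous item prices do so for submodular buyers, and whether Theorem~\ref{thm:main} can be achieved in polynomial time.

\appendix

\section{Missing Claims}\label{apx:claims}

\begin{claim}\label{cl:moment}
Let $W_1,\ldots,W_n$ be disjoint events, where $W_t$ is determined by $v_1,\ldots,v_t$. Let $\lambda_t=\Pr[W_t\mid v_1,\ldots,v_{t-1}]$ and $\Lambda=\sum_t\lambda_t$. Then $\E[\Lambda^2]\le2\E[\Lambda]$.
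\end{claim}
\begin{proof}
We have $\Lambda^2\le2\sum_t\lambda_t\sum_{u\ge t}\lambda_u$. Conditioned on $v_1,\ldots,v_{t-1}$, the factor $\lambda_t$ is fixed. The conditional expectation of the inner sum is the conditional probability of $\bigcup_{u\ge t}W_u$, which is at most $1$.
\end{proof}

\begin{claim}\label{cl:delay}
Let $m_1,\ldots,m_n\ge0$, and let $U$ be a set of indices $u$ that satisfy $m_u\le\sum_{t>u}m_t$. There are weights $w_{ut}\ge0$, for $u\in U$ and $t>u$, such that $\sum_tw_{ut}=m_u$ and $\sum_uw_{ut}\le2m_t$.
\end{claim}
\begin{proof}
Let $z_t=\sum_{t'>t}m_{t'}$, and consider the disjoint intervals $\mathcal I_t=(z_t,z_t+m_t]$. Let $w_{ut}$ be the length of $\{z\in\mathcal I_u:z/2\in\mathcal I_t\}$. For $u\in U$ we have $z_u+m_u\le2z_u$, so halving maps $\mathcal I_u$ into $(0,z_u]=\bigcup_{t>u}\mathcal I_t$. This gives the equality. The points whose halves lie in $\mathcal I_t$ form an interval of length $2m_t$, which gives the inequality.
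\end{proof}

\end{document}
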